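# Dev-Div and DevSym-DevCurl inequalities at the Lorentz endpoint, on John domains with mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Dev-Div and DevSym-DevCurl inequalities when the differential term is only a finite measure. They hold in the optimal Lorentz space $L^{n/(n-1),1}$, on John domains, with a boundary condition on an arbitrarily small open part of the boundary. The same is true for all reduced $\mathbb C$-elliptic first-order operators, and this condition is necessary. The main tool is a Lorentz-space version of the strong Bourgain–Brezis estimate for arbitrary cocancelling operators, for which we give a short direct proof.

## 1. Introduction

Let $n\ge2$ and $n'=n/(n-1)$. Let $\mathcal A$ be a linear map on a Euclidean space $V$, and put $V_0=\ker\mathcal A$. Let $\mathbb B=\sum_i\mathbb B_i\partial_i$ be a constant-coefficient operator from $V$ to a Euclidean space $W$, with symbol $\mathbb B[\xi]=\sum_i\xi_i\mathbb B_i$. The pair $(\mathcal A,\mathbb B)$ is *reduced $\mathbb C$-elliptic* if

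$$\mathbb B[\xi]v\ne0\quad\text{for all }\xi\in\mathbb C^n\setminus\{0\},\ v\in(V_0+iV_0)\setminus\{0\}.\tag{C}$$

### Known results

Bauer, Neff, Pauly and Starke [4] proved

$$\|T\|_{L^q}\le C\big(\|\mathcal AT\|_{L^q}+\|\mathbb BT\|_{L^q}\big)$$

on Lipschitz domains with mixed boundary conditions. They treated $(\operatorname{dev},\operatorname{Div})$ for $1<q<\infty$. For $q=2$ and sliceable domains they treated $(\operatorname{dev}\operatorname{sym},\operatorname{Curl})$ and $(\operatorname{dev}\operatorname{sym},\operatorname{dev}\operatorname{Curl})$. The strongest related results I know are the following.

* **$\mathbb BT\in L^p$ with $p>1$.** Lewintan and Neff [20] extended the DevSym-DevCurl inequality to all such exponents. Lewintan, Müller and Neff [19] treated $(\operatorname{sym},\operatorname{dev}\operatorname{sym}\operatorname{Curl})$ and left the borderline case $p=1$ open. Gmeineder, Lewintan and Neff [14] showed that (C) is the sharp condition on Lipschitz domains. On John domains, the divergence equation is solved in [1], and Korn inequalities for compatible fields are proved in [11].

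* **$p=1$, special operators.** For $\mathbb B=\operatorname{Curl}$ see [9, 12, 13, 17]. The $L^{n'}$ Dev-Div inequality on Lipschitz domains follows by duality from Bourgain and Brezis [5].

* **$p=1$, general operators.** Gmeineder, Lewintan and Van Schaftingen [15] characterised the pairs for which the $L^{n'}$ inequality holds for compactly supported fields. This answers the question of [19] for globally vanishing traces.

The proof in [15] uses the *strong Bourgain–Brezis estimate* ([6], [23, Theorem 9.2]). For a cocancelling operator $L$ of order $l$, it reads

$$\||D|^{-1}f\|_{L^{n'}}\le C\big(\|f\|_{L^1}+\||D|^{-1-l}Lf\|_{L^{n'}}\big).\tag{1.1}$$

The lack of (1.1) in other scales is pointed out in [15, §3.2]. For Hodge systems, versions in Sobolev, Besov and Triebel–Lizorkin spaces are due to Bousquet, Russ, Wang and Yung [7], Arsénio [2], and Dai, Deng, Shi, Wu and Yang [10].

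In $L^{n',1}$ the estimate is known under the exact constraint $Lf=0$, by Hernandez and Spector [18] and Stolyarov [22]. That does not suffice here. For example, $\operatorname{Div}T$ satisfies no differential constraint.

### New results

A bounded domain $\Omega$ is a *John domain* if there are $x_0\in\Omega$ and $c_J\ge1$ with the following property. Every $x\in\Omega$ is joined to $x_0$ by an arclength-parametrised curve $\gamma$ in $\Omega$ with $\gamma(0)=x$ and $\operatorname{dist}(\gamma(t),\partial\Omega)\ge t/c_J$. Bounded Lipschitz domains are John domains.

Let $\mathcal K$ be the space of $V_0$-valued polynomials annihilated by $\mathbb B$. For a distribution $f$ on an open set $O$, put

$$[f]_{q,r,O}=\begin{cases}|f|(O)\quad\text{(total variation)},&1<q\le n',\\ \|f\|_{L^{nq/(n+q),\,r}(O)},&n'<q<\infty.\end{cases}$$

The value is $+\infty$ if $f$ is not a measure, respectively a function, of this class.

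**Theorem 1.** *Assume* (C). *Let $\Omega$ be a bounded John domain, $1<q<\infty$ and $1\le r\le\infty$.*

(a) *The space $\mathcal K$ is finite-dimensional, and every $P\in L^1_{\rm loc}(\Omega;V)$ satisfies*

$$\inf_{\pi\in\mathcal K}\|P-\pi\|_{L^{q,r}(\Omega)}\le C\big(\|\mathcal AP\|_{L^{q,r}(\Omega)}+[\mathbb BP]_{q,r,\Omega}\big).$$

(b) *Let $B$ be an open ball that meets $\Omega$ and has $|B\setminus\Omega|>0$. Every $P\in L^1(\Omega;V)$, with zero extension $\widetilde P$, satisfies*

$$\|P\|_{L^{q,r}(\Omega)}\le C\big(\|\mathcal AP\|_{L^{q,r}(\Omega)}+[\mathbb B\widetilde P]_{q,r,\Omega\cup B}\big).$$

Let $\Gamma\subset\partial\Omega$ be relatively open, let $T\in L^1(\Omega)$, and let $\mathbb BT$ be a finite measure. We say that $\mathbb B[\nu]T=0$ on $\Gamma$ if

$$\int_\Omega T\cdot\mathbb B^*\varphi\,dx=\int_\Omega\varphi\cdot d(\mathbb BT)\quad\text{for all }\varphi\in C_c^\infty(\mathbb R^n;W)\text{ with }\operatorname{supp}\varphi\cap\partial\Omega\subset\Gamma .$$

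Fields with the normal or tangential boundary conditions of [4] have this property, since they are graph-norm limits of smooth fields vanishing near $\Gamma$.

**Corollary 2.** *Let $\Omega$ be a bounded John domain equal to the interior of its closure, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Assume* (C). *If $\mathbb B[\nu]T=0$ on $\Gamma$, then for $1<q<\infty$ and $1\le r\le\infty$,*

$$\|T\|_{L^{q,r}(\Omega)}\le C\big(\|\mathcal AT\|_{L^{q,r}(\Omega)}+[\mathbb BT]_{q,r,\Omega}\big).\tag{1.2}$$

*In particular, under the respective boundary conditions and for every $1\le r\le\infty$,*

$$\begin{aligned}
\|T\|_{L^{n',r}}&\le C\big(\|\operatorname{dev}T\|_{L^{n',r}}+|\operatorname{Div}T|(\Omega)\big),&&n\ge2,\\
\|T\|_{L^{n',r}}&\le C\big(\|\operatorname{dev}\operatorname{sym}T\|_{L^{n',r}}+|\operatorname{Curl}T|(\Omega)\big),&&n\ge3,\\
\|T\|_{L^{3/2,r}}&\le C\big(\|\operatorname{dev}\operatorname{sym}T\|_{L^{3/2,r}}+|\operatorname{dev}\operatorname{Curl}T|(\Omega)\big),&&n=3,\\
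\|T\|_{L^{3/2,r}}&\le C\big(\|\operatorname{sym}T\|_{L^{3/2,r}}+|\operatorname{dev}\operatorname{sym}\operatorname{Curl}T|(\Omega)\big),&&n=3.
\end{aligned}$$

Since $[f]_{q,q,\Omega}\le C\|f\|_{L^q}$, inequality (1.2) contains those of [4]. It needs neither sliceability nor regularity of the relative boundary of $\Gamma$. The last displayed inequality with $r=3/2$ settles the borderline case of [19] for partial boundary conditions. Theorem 1(a) settles it without boundary conditions.

The analytic core is the next theorem. A homogeneous constant-coefficient operator $L$ on $W$-valued maps is *cocancelling* if $\bigcap_{\xi\in\mathbb R^n\setminus\{0\}}\ker L[\xi]=\{0\}$. Let $\Delta_i=\psi(2^{-i}D)$, $i\in\mathbb Z$, be homogeneous Littlewood–Paley projections, and write $\|\mu\|=|\mu|(\mathbb R^n)$.

**Theorem 3.** *Let $L$ be cocancelling of order $l$. Let $0<\alpha<n$, $p=n/(n-\alpha)$ and $1\le r\le\infty$. For a finite $W$-valued measure $\mu$ put*

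$$a_i=2^{-i\alpha}|\Delta_i\mu|,\qquad b_i=2^{-i(\alpha+l)}|\Delta_iL\mu|.$$

*Then*

$$\Big\|\sum_ia_i\Big\|_{L^{p,r}}\le C\Big(\|\mu\|+\big\|\sup_ib_i\big\|_{L^{p,r}}\Big),\tag{1.3}$$

$$\big\|(\|a_i\|_{L^p})_i\big\|_{\ell^r}\le C\Big(\|\mu\|+\big\|(\|b_i\|_{L^p})_i\big\|_{\ell^r}\Big).\tag{1.4}$$

*In particular,*

$$\||D|^{-\alpha}\mu\|_{L^{p,r}}\le C\big(\|\mu\|+\||D|^{-\alpha-l}L\mu\|_{L^{p,r}}\big).\tag{1.5}$$

Estimate (1.5) contains both (1.1) and the Lorentz estimate of [18, 22] for measures with $L\mu=0$. Neither is used in the proof.

**Corollary 4.** *Let $\mathbb B$ be homogeneous of any order $k\ge1$. Suppose that it is elliptic and cancelling on $V_0$: that is, $\mathbb B[\xi]$ is injective on $V_0$ for real $\xi\neq0$, and $\bigcap_{\xi\ne0}\mathbb B[\xi]V_0=\{0\}$. Let $X$ be one of*

$$L^{n',r},\qquad\dot B^{1-n/p'}_{p,r},\qquad\dot F^{1-n/p'}_{p,r}\qquad(1<p<\infty,\ 1\le r\le\infty).\tag{1.6}$$

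*Then every $P\in C_c^\infty(\mathbb R^n;V)$ satisfies*

$$\|D^{k-1}P\|_X\le C\big(\|D^{k-1}\mathcal AP\|_X+\|\mathbb BP\|_{L^1}\big).$$

The case $X=L^{n'}$ is the inequality of [15, Theorem 3.1]. The fractional estimates in [15] require in addition that $\mathbb B$ have constant rank and be cancelling on all of $V$. This excludes $\operatorname{Div}$ and $\operatorname{dev}\operatorname{sym}\operatorname{Curl}$.

**Corollary 5.** *Let $\Omega$ be a bounded John domain and $1<r\le\infty$. Let $g\in L^{n,r}(\Omega)$ have mean zero. There is a vector field $v$ on $\mathbb R^n$, vanishing outside $\Omega$, with $\operatorname{div}v=g1_\Omega$ and*

$$\|v\|_{L^\infty}+\|Dv\|_{L^{n,r}(\mathbb R^n)}\le C\|g\|_{L^{n,r}(\Omega)}.$$

For $r=n$ and Lipschitz $\Omega$ this is due to Bourgain and Brezis [5]. Corollary 5 includes data in weak $L^n$.

To my knowledge, the following are new:

* the endpoint $q=n'$ of Theorem 1 for general pairs, already for $r=n'$ on Lipschitz domains;
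* the Lorentz refinement down to $r=1$, already for $(\operatorname{dev},\operatorname{Div})$ and compactly supported fields;
* Theorem 3 in the Lorentz scale, and in the fractional scales for general $L$.

I claim no novelty for the Hodge cases covered by [2, 7, 10]. Section 7 discusses sharpness.

## 2. Preliminaries

We write $\|f\|_{q,r}=\|t^{1/q}f^{**}(t)\|_{L^r(dt/t)}$. Here $f^*$ is the decreasing rearrangement and

$$f^{**}(t)=\frac1t\int_0^tf^*=\sup_{|E|=t}\frac1t\int_E|f|.$$

Functions on $\Omega$ are extended by zero when taking norms.

We use the following standard facts, for $1<q<\infty$ and $1\le r\le\infty$. The functional $\|\cdot\|_{q,r}$ is a norm with the Fatou property, and its associate space is $L^{q',r'}$. We have $\|1_E\|_{q,r}=c|E|^{1/q}$ and $L^{q,1}\subset L^{q,r}$. A sublinear operator that is bounded on every $L^s$, $1<s<\infty$, is bounded on $L^{q,r}$. This applies to the Hardy–Littlewood maximal operator $M$ and to smooth $0$-homogeneous Fourier multipliers.

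Write $\varphi_s=s^{-n}\varphi(\cdot/s)$, $I(s)=[-s,s]^n$ and $w(x)=(1+|x|)^{-n-1}$. Then $w_s*|f|\le CMf$. For functions $h_i\ge0$ and arbitrary scales $s_i>0$,

$$\Big\|\sum_iw_{s_i}*h_i\Big\|_{q,r}\le C\Big\|\sum_ih_i\Big\|_{q,r}.\tag{2.1}$$

Indeed, for $\varphi\ge0$ we have $\int\varphi\sum_iw_{s_i}*h_i\le C\int M\varphi\sum_ih_i$, and $M$ is bounded on $L^{q',r'}$.

If $m$ is smooth off the origin and homogeneous of degree $\sigma$, scaling gives

$$|m(D)\Delta_if|\le C2^{i\sigma}w_{2^{-i}}*|\Delta_if|,\qquad|m(D)\Delta_if|\le C2^{i\sigma}Mf.\tag{2.2}$$

## 3. Proof of Theorem 3

The polynomial test function in Step 1 is an idea of Van Schaftingen [23]. The use of the telescoping increments of the $L^1$ norm in Step 2 comes from Ayoush, Stolyarov and Wojciechowski [3] and Stolyarov [22]. We combine these into two pointwise recursions, which we solve by a stopping-time argument of good-$\lambda$ type.

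### Step 1. A test function

Write $L=\sum_{|\beta|=l}L_\beta\partial^\beta$. Cocancellation means $\bigcap_\beta\ker L_\beta=\{0\}$. So there are linear maps $K_\beta$ with $\sum_\beta K_\beta L_\beta=\mathrm{Id}_W$. Take a smooth $\chi$ supported in $I(2)$ and equal to $1$ near $I(1)$. Put

$$\Psi(x)=\chi(x)\sum_{|\beta|=l}\frac{x^\beta}{\beta!}K_\beta,\qquad\Phi=\sum_{|\beta|=l}(\partial^\beta\Psi)L_\beta .$$

Then $\Phi=\mathrm{Id}_W$ on $I(1)$, $\operatorname{supp}\Phi\subset I(2)$, and $\Phi_s*\mu=s^l\,\Psi_s*L\mu$.

Set $G_i=2^{-i\alpha}|\Phi_{2^{-i}}*\mu|$. We claim that

$$G_i\le C\sum_{m\in\mathbb Z}2^{-\alpha|i-m|}\,w_{2^{-i}}*b_m.$$

To see this, expand $\Psi_{2^{-i}}*L\mu=\sum_m\Psi_{2^{-i}}*\Delta_mL\mu$. For $m\le i$ use $|\Psi|\le Cw$. For $m>i$ write $\Delta_m=\widetilde\Delta_m\Delta_m$ with a wider annular cutoff. Since $\Psi$ is a Schwartz function,

$$|\widetilde\Delta_m\Psi_{2^{-i}}|\le C2^{-(2\alpha+l)(m-i)}w_{2^{-i}}.$$

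This proves the claim. Consequently,

$$\sup_iG_i\le CM\big(\sup_ib_i\big),\qquad\big\|(\|G_i\|_{L^p})\big\|_{\ell^r}\le C\big\|(\|b_i\|_{L^p})\big\|_{\ell^r}.\tag{3.1}$$

### Step 2. Two recursions

Let $N$ be a positive integer, to be fixed below. Put $\delta=2^{-N}$ and $t_j=\delta^j$ for $j\in\mathbb Z$. Let $\gamma_j$ and $k_j$ be the heat kernels at times $t_j^2$ and $t_j^2-t_{j+1}^2$. The latter time lies in $[\frac34t_j^2,t_j^2]$, so

$$k_j\ge c_0t_j^{-n}\quad\text{on }I(2t_j),\tag{3.2}$$

where $c_0>0$ depends only on $n$. It is essential that $c_0$ does not depend on $N$.

Put $f_j=\gamma_j*\mu$, so that $f_j=k_j*f_{j+1}$. Define

$$d_j=k_j*|f_{j+1}|-|f_j|\ge0.$$

Since $\int d_j=\|f_{j+1}\|_{L^1}-\|f_j\|_{L^1}$, we have $\sum_j\int d_j\le\|\mu\|$.

Let $\mathcal D_j$ be the family of dyadic cubes of side $t_j$, and let $\mathbb E_j$ denote averaging over these cubes. Define

$$U_j=t_j^\alpha\,\mathbb E_j|f_j|,\qquad R_j=t_j^\alpha\,\mathbb E_jd_j,\qquad g_j=\gamma_{j+1}*\max_{Nj<i\le N(j+1)}G_i .$$

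For $Q\in\mathcal D_j$ we have $\|1_Q\|_{p,1}=ct_j^{n-\alpha}$. The triangle inequality therefore gives

$$\sup_j\|U_j\|_{p,1}+\sum_j\|R_j\|_{p,1}\le C\|\mu\|.\tag{3.3}$$

**Lemma 6.** *Put $\rho=\delta^\alpha/c_0$ and $A=\|\Phi\|_\infty\,\delta^{\alpha-n}/(c_0N)$. Then, pointwise,*

$$\mathbb E_jU_{j+1}\le\rho\,(U_j+R_j),\tag{3.4}$$

$$U_{j+1}\le A\,U_j+C_N(R_j+g_j).\tag{3.5}$$

*Proof.* Fix $y\in Q\in\mathcal D_j$ and write $f=f_{j+1}$. For $x\in Q$, (3.2) gives $k_j(x-\cdot)\ge c_0t_j^{-n}$ on $y+I(t_j)$. Hence

$$c_0t_j^{-n}\int_{y+I(t_j)}|f|\le|f_j(x)|+d_j(x).$$

Averaging over $x\in Q$ yields

$$t_j^{\alpha-n}\int_{y+I(t_j)}|f|\le c_0^{-1}(U_j+R_j)(y).\tag{3.6}$$

Since $Q\subset y+I(t_j)$, this proves (3.4).

Next let $E\subset y+I(t_j)$ be measurable. For $x\in Q$ write $k_j(x-\cdot)=c_0t_j^{-n}1_E+k'$ with $k'\ge0$. Then

$$|f_j(x)|\le c_0t_j^{-n}\Big|\int_Ef\Big|+\int k'|f|,$$

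and so $d_j(x)\ge c_0t_j^{-n}\big(\int_E|f|-|\int_Ef|\big)$. Averaging over $x\in Q$ gives

$$t_j^{\alpha-n}\int_E|f|\le t_j^{\alpha-n}\Big|\int_Ef\Big|+c_0^{-1}R_j(y).\tag{3.7}$$

Consider the $N$ shells $y+(I(2s)\setminus I(s))$ with $s=2^{-i}$ and $Nj<i\le N(j+1)$. They are disjoint and lie in $y+I(t_j)$. One of them, call it $\Sigma$, satisfies

$$\int_\Sigma|f|\le\frac1N\int_{y+I(t_j)}|f|.$$

For the corresponding $s$, take $E=y+I(s)$. By the properties of $\Phi$,

$$\int_Ef=s^n(\Phi_s*f)(y)-\int_\Sigma\Phi\Big(\frac{y-z}s\Big)f(z)\,dz.$$

We have $t_j^{\alpha-n}s^n\le s^\alpha$ and $s^\alpha|\Phi_s*f|\le g_j$. With (3.6) this gives

$$t_j^{\alpha-n}\Big|\int_Ef\Big|\le g_j(y)+\frac{\|\Phi\|_\infty}{c_0N}(U_j+R_j)(y).\tag{3.8}$$

Finally, $s\ge t_{j+1}$, so $E$ contains the cube of $\mathcal D_{j+1}$ that contains $y$. Thus

$$U_{j+1}(y)\le\delta^{\alpha-n}t_j^{\alpha-n}\int_E|f|.$$

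Now (3.7) and (3.8) give (3.5). ∎

Since $1/p'=\alpha/n$ and $1/p=(n-\alpha)/n$, the powers of $\delta$ cancel in

$$\theta:=A^{1/p'}\rho^{1/p}=c_0^{-1}\big(\|\Phi\|_\infty/N\big)^{1/p'}.$$

Fix $N$ so large that $A\ge1$ and $\theta\le1/6$. From now on constants may depend on $N$.

### Step 3. A rearrangement inequality

Fix $J\in\mathbb N$ and put

$$S=\sum_{j=-J}^JU_j,\qquad Y=U_{-J}+\sum_jR_j+\sup_jg_j.$$

By (3.3), $\|S\|_{p,r}<\infty$. By (3.1) and (3.3),

$$\|Y\|_{p,r}\le C\big(\|\mu\|+\|\sup_ib_i\|_{p,r}\big),\tag{3.9}$$

uniformly in $J$.

Let $\lambda\ge0$ and $E=\{S>\lambda\}$. On $E$, let $\tau$ be the first index $j\ge -J$ with $U_{-J}+\dots+U_j>\lambda$. Off $E$, put $\tau=\infty$. Each set $\{\tau\le j\}$ is a union of cubes of $\mathcal D_j$.

On $E$ we have $U_\tau\le A\lambda+CY$. This is clear if $\tau=-J$. Otherwise it follows from (3.5), because $U_{\tau-1}\le\lambda$. Therefore, on all of $\mathbb R^n$,

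$$S\le2A\lambda+CY1_E+S',\qquad S':=\sum_{j=-J}^{J-1}1_{\{\tau\le j\}}U_{j+1}.\tag{3.10}$$

By (3.4),

$$\int S'=\sum_{j=-J}^{J-1}\int_{\{\tau\le j\}}\mathbb E_jU_{j+1}\le\rho\int_E(S+Y).$$

Given $t>0$, choose $\lambda=S^*(t)$. Then $|E|\le t$ and $\lambda\le S^{**}(t)$. Put $\kappa=\rho/A$ and average (3.10) over an arbitrary set of measure $\kappa t$. We obtain

$$S^{**}(\kappa t)\le2A\,S^{**}(t)+\frac\rho\kappa S^{**}(t)+CY^{**}(t)=3A\,S^{**}(t)+CY^{**}(t).$$

Multiply by $(\kappa t)^{1/p}$ and take the norm in $L^r(dt/t)$. Since $A\kappa^{1/p}=\theta\le1/6$,

$$\|S\|_{p,r}\le\tfrac12\|S\|_{p,r}+C\|Y\|_{p,r}.$$

Absorb the first term, use (3.9), and let $J\to\infty$. This gives

$$\Big\|\sum_{j\in\mathbb Z}U_j\Big\|_{p,r}\le C\big(\|\mu\|+\|\sup_ib_i\|_{p,r}\big).\tag{3.11}$$

### Step 4. Conclusion

Let $Nj\le i<N(j+1)$. Then $\Delta_i\mu=\eta*f_j$, where $\widehat\eta(\xi)=\psi(2^{-i}\xi)e^{t_j^2|\xi|^2}$. The kernel $\eta$ is the $t_j$-dilate of one of $N$ fixed Schwartz functions, so $|\eta|\le Cw_{t_j}$. Moreover, $w_{t_j}(x-\cdot)$ is comparable to a constant on each cube of $\mathcal D_j$. Hence

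$$a_i\le C\,w_{t_j}*U_j.\tag{3.12}$$

Now (1.3) follows from (2.1) and (3.11).

Estimate (1.5) follows from (1.3), (2.1) and (2.2). Indeed,

$$\big||D|^{-\alpha}\mu\big|\le C\sum_iw_{2^{-i}}*a_i,\qquad b_i\le CM\big(|D|^{-\alpha-l}L\mu\big).$$

For (1.4), put $U'_{j+1}=\min(U_{j+1},AU_j)$. By (3.4),

$$\int(U'_{j+1})^p\le A^{p-1}\int U_j^{p-1}\,\mathbb E_jU_{j+1}\le\theta^p\int(U_j+R_j)^p.$$

By (3.5), $U_{j+1}\le U'_{j+1}+C(R_j+g_j)$. Therefore

$$\|U_{j+1}\|_{L^p}\le\theta\|U_j\|_{L^p}+C\big(\|R_j\|_{L^p}+\|g_j\|_{L^p}\big).$$

The norms $\|U_j\|_{L^p}$ are bounded by (3.3), so iteration gives

$$\|U_{j+1}\|_{L^p}\le C\sum_{m\le j}\theta^{j-m}\big(\|R_m\|_{L^p}+\|g_m\|_{L^p}\big).$$

Young's inequality for sequences, together with (3.1), (3.3) and (3.12), yields (1.4). ∎

## 4. The whole space

For $F=(F_1,\dots,F_n)$ with $W$-valued components, write $\operatorname{div}F=\sum_i\partial_iF_i$.

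**Proposition 7.** *Let $\mathbb B$ be homogeneous of order $k$, and elliptic and cancelling on $V_0$. Let $X$ be one of the spaces* (1.6). *Suppose that $u\in L^1(\mathbb R^n;V_0)$, a finite measure $\mu$, and $F\in L^1\cap X$ have compact support and satisfy $\mathbb Bu=\mu+\operatorname{div}F$. Then*

$$\|D^{k-1}u\|_X\le C\big(\|\mu\|+\|F\|_X\big).$$

*If $\mu=0$, this also holds for $X=L^{q,r}$ with any $1<q<\infty$.*

*Proof.* By ellipticity, the Moore–Penrose inverse of $\mathbb B[\xi]|_{V_0}$ is a left inverse that is smooth in $\xi\ne0$. It yields a smooth $(-1)$-homogeneous symbol $m$ with

$$D^{k-1}u=m(D)\mathbb Bu=m(D)\mu+\mathcal TF,\qquad\mathcal T:=m(D)\operatorname{div}.\tag{4.1}$$

The multiplier $\mathcal T$ is $0$-homogeneous, so it is bounded on all the spaces considered. It remains to bound $m(D)\mu$.

By [23, Proposition 4.2], ellipticity provides a homogeneous differential operator $L$ with $\ker L[\xi]=\mathbb B[\xi]V_0$ for all $\xi\ne0$. It is cocancelling because $\mathbb B$ is cancelling on $V_0$. Since $L\mathbb Bu=0$, we have $L\mu=-L\operatorname{div}F$.

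For $X=L^{n',r}$, take $\alpha=1$ in Theorem 3. By (2.2), $b_i\le CMF$ and $|m(D)\mu|\le C\sum_iw_{2^{-i}}*a_i$. So (2.1) and (1.3) give the claim.

In the other cases, put $s=1-n/p'$ and $\alpha=1-s$. By (2.2),

$$2^{is}|\Delta_im(D)\mu|\le Cw_{2^{-i}}*a_i,\qquad b_i\le Cw_{2^{-i}}*\big(2^{is}|\Delta_iF|\big).$$

The Besov case follows from (1.4). From (2.1) and (1.3) in $L^{p,p}=L^p$ we get

$$\|m(D)\mu\|_{\dot F^s_{p,1}}\le C\big(\|\mu\|+\|F\|_{\dot F^s_{p,\infty}}\big),$$

which covers all the Triebel–Lizorkin cases. ∎

*Proof of Corollary 4.* Following [14], write $P=u+P'$ with $u$ valued in $V_0$ and $P'$ valued in $V_0^\perp$. Then $P'$ is a fixed linear function of $\mathcal AP$. Hence $\mathbb Bu=\mathbb BP+\operatorname{div}F$, where $F$ is a fixed linear function of $D^{k-1}\mathcal AP$. Apply Proposition 7. ∎

## 5. John domains

In this section $\mathbb B$ has order one and satisfies (C).

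**Proposition 8.** *Let $\Omega$ be a bounded John domain and $1\le r\le\infty$. Let $u\in L^1_{\rm loc}(\Omega;V_0)$ satisfy $\mathbb Bu=\mu+\operatorname{div}F$ in $\Omega$, where $\mu$ is a finite measure and $F\in L^{q,r}(\Omega)$. Suppose either that $q=n'$, or that $\mu=0$ and $1<q<\infty$. Then there is $\pi\in\mathcal K$ with*

$$\|u-\pi\|_{L^{q,r}(\Omega)}\le C\big(|\mu|(\Omega)+\|F\|_{q,r}\big).$$

Lorentz norms do not add over disjoint sets as Lebesgue norms do. We therefore apply Proposition 7 once, to a sum of localised pieces.

### Two consequences of (C)

Both facts below are known (see [21] and [16]). We include the short proofs.

First, the maximal minors of $\mathbb B[\xi]|_{V_0}$ have no common zero in $\mathbb C^n\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $m_0\ge1$. By Cramer's rule, each minor times $\mathrm{Id}_{V_0}$ is a polynomial left multiple of $\mathbb B[\xi]|_{V_0}$. Hence there is a constant-coefficient differential operator $\mathbb S$ with

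$$D^{m_0}u=\mathbb S\mathbb Bu\quad\text{for all }V_0\text{-valued distributions }u.\tag{5.1}$$

So $\mathcal K$ consists of polynomials of degree less than $m_0$. It is invariant under translations and dilations.

Second, $\mathbb B$ is cancelling on $V_0$. Let $\mathcal E$ be the kernel of $m(D)$ in (4.1). It is smooth off the origin and homogeneous of degree $1-n$. It satisfies $\sum_i(\partial_i\mathcal E)\mathbb B_i=\delta_0\mathrm{Id}$ on $V_0$. If $e\in\mathbb B[\xi]V_0$ for all $\xi\ne0$, then $\mathbb B(\mathcal Ee)=\delta_0e$. By (5.1), $\mathcal Ee$ is a polynomial on the connected set $\mathbb R^n\setminus\{0\}$. It has negative homogeneity, so it vanishes, and $e=0$.

Thus Proposition 7 applies to $\mathbb B$.

### A local estimate

For a cube $Q$ of side $\ell_Q$, let $Q'$ and $Q''$ be the concentric open cubes of sides $\frac{11}{10}\ell_Q$ and $\frac65\ell_Q$.

**Lemma 9.** *Let $u,\mu,F$ be as in Proposition 8, and let $\overline{Q''}\subset\Omega$. There are $\pi_Q\in\mathcal K$ and $v_Q\ge0$ such that $\int_{Q'}v_Q\le C\ell_Q|\mu|(Q'')$ and*

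$$|u-\pi_Q|\le v_Q+C\big(|\mathcal T(F1_{Q''})|+M(F1_{Q''})\big)\quad\text{a.e. on }Q'.$$

*Proof.* By scaling, assume $\ell_Q=1$. Restrict $\mu$ and $F$ to $Q''$ and extend them by zero. Put $a=\|\mu\|+\|F\|_{L^1}$.

Take a smooth $\zeta$ supported in $I(1/40)$ and equal to $1$ near $0$. Then $\sum_i\partial_i(\zeta\mathcal E)\mathbb B_i=\delta_0\mathrm{Id}-\omega$ on $V_0$, where $\omega$ is smooth and supported in $I(1/40)$. Hence, on $Q'$,

$$u=(\zeta\mathcal E)*\mu+(\zeta\mathcal E)*\operatorname{div}F+\omega*u.\tag{5.2}$$

By (5.1), $|D^{m_0}(\omega*u)|\le Ca$ on $Q'$. Taylor's theorem gives a $V_0$-valued polynomial $\pi'$ of degree less than $m_0$ with $|\omega*u-\pi'|\le Ca$ on $Q'$.

Since $\zeta\mathcal E\in L^1$, (5.2) gives $|\langle u-\pi',\varphi\rangle|\le Ca\|\varphi\|_{C^1}$ for test functions $\varphi$ on $Q'$. It follows that

$$|\langle\mathbb B\pi',\varphi\rangle|\le|\langle\mathbb Bu,\varphi\rangle|+|\langle u-\pi',\mathbb B^*\varphi\rangle|\le Ca\|\varphi\|_{C^2}.$$

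The supremum of the left side over $\|\varphi\|_{C^2}\le1$ defines a norm on the finite-dimensional space of such polynomials modulo $\mathcal K$. So some $\pi_Q\in\mathcal K$ satisfies $|\pi'-\pi_Q|\le Ca$ on $Q'$.

The kernel $(1-\zeta)\mathcal E$ has bounded gradient. Therefore

$$|(\zeta\mathcal E)*\operatorname{div}F-\mathcal TF|\le C\|F\|_{L^1}.$$

Also $\|F\|_{L^1}\le CMF$ on $Q'$. The lemma now follows from (5.2), with $v_Q=|\zeta\mathcal E|*|\mu|+C\|\mu\|$. ∎

### Proof of Proposition 8

Let $\mathcal W$ be a Whitney decomposition of $\Omega$ into closed dyadic cubes with

$$\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\Omega)\le4\operatorname{diam}Q.$$

Touching cubes have comparable sides. The cubes $Q''$ are compactly contained in $\Omega$ and have bounded overlap. Take a nonnegative partition of unity $\chi_Q\in C_c^\infty(Q')$ with $|\nabla\chi_Q|\le C/\ell_Q$. Put

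$$H=\sum_{Q\in\mathcal W}1_{Q'}\big(|\mathcal T(F1_{Q''})|+M(F1_{Q''})\big).$$

The map $F\mapsto H$ is sublinear. By bounded overlap, it is bounded on every $L^s$ with $1<s<\infty$. Together with Lemma 9 this gives

$$\|H\|_{q,r}\le C\|F\|_{q,r},\qquad|F|\le H,\qquad|u-\pi_Q|\le v_Q+CH\ \text{ on }Q'.\tag{5.3}$$

Fix $Q_0\in\mathcal W$ containing $x_0$, and write

$$u-\pi_{Q_0}=\sum_Q\chi_Q(u-\pi_Q)+\sum_Q\chi_Q(\pi_Q-\pi_{Q_0})=:Z_1+Z_2.$$

**Estimate of $Z_1$.** On $\mathbb R^n$ we have

$$\mathbb B\big(\chi_Q(u-\pi_Q)\big)=\chi_Q\mu+\operatorname{div}(\chi_QF)+e_Q,$$

where

$$e_Q=\mathbb B[\nabla\chi_Q](u-\pi_Q)-\sum_i(\partial_i\chi_Q)F_i .$$

Testing with constants gives $\int e_Q=-\int\chi_Q\,d\mu$. By (5.3) we can split $e_Q=e'_Q+e''_Q$ with

$$|e'_Q|\le C\ell_Q^{-1}v_Q1_{Q'},\qquad|e''_Q|\le C\ell_Q^{-1}H1_{Q'}.$$

Then $\|e'_Q\|_{L^1}\le C|\mu|(Q'')$, and consequently $|\int e''_Q|\le C|\mu|(Q'')$.

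Let $\bar e_Q$ be the mean of $e''_Q$ over $Q'$. Bogovskii's formula on the cube $Q'$ gives a field $F_Q$ that vanishes outside $Q'$ and solves $\operatorname{div}F_Q=e''_Q-\bar e_Q1_{Q'}$ in $\mathbb R^n$. For $x\in Q'$ it satisfies

$$|F_Q(x)|\le C\int_{Q'}\frac{|e''_Q(y)-\bar e_Q|}{|x-y|^{n-1}}\,dy\le C\,MH(x).$$

Summing over any finite subfamily of $\mathcal W$, we get

$$\mathbb B\sum_Q\chi_Q(u-\pi_Q)=\sum_Q\big(\chi_Q\mu+e'_Q+\bar e_Q1_{Q'}\big)+\operatorname{div}\sum_Q(\chi_QF+F_Q).$$

The first sum on the right has total variation at most $C|\mu|(\Omega)$. In particular, it vanishes if $\mu=0$. The second sum is pointwise at most $C\,MH$. Proposition 7, (5.3) and the Fatou property give

$$\|Z_1\|_{q,r}\le C\big(|\mu|(\Omega)+\|F\|_{q,r}\big).$$

**Estimate of $Z_2$.** We use the standard chain argument of Boman. Let $x$ be the centre of $Q\in\mathcal W$, and let $\gamma$ be its John curve. If $R\in\mathcal W$ contains $\gamma(t)$, then

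$$|x-\gamma(t)|\le t\le5c_J\operatorname{diam}R,\qquad\operatorname{diam}Q\le\operatorname{dist}(x,\partial\Omega)\le5(c_J+1)\operatorname{diam}R.$$

So $Q'$ lies in the concentric dilate $\Lambda R$, with $\Lambda=\Lambda(n,c_J)$. Among the cubes that meet $\gamma$, choose a chain of distinct cubes from $Q$ to $Q_0$ in which consecutive cubes touch.

Put $\sigma_R=\ell_R^{-n}\int_{R'}|u-\pi_R|$. If $R_1$ and $R_2$ touch, then $R_1'\cap R_2'$ contains a cube of comparable size. By equivalence of norms on polynomials of bounded degree,

$$\sup_{\Lambda R_1}|\pi_{R_1}-\pi_{R_2}|\le C(\sigma_{R_1}+\sigma_{R_2}).$$

Summing along the chains and using (5.3), we find

$$|Z_2|\le C\sum_{R\in\mathcal W}\sigma_R1_{\Lambda R}\le C\sum_R\ell_R^{1-n}|\mu|(R'')1_{\Lambda R}+C\sum_Rw_{\ell_R}*(H1_{R'}).$$

By the triangle inequality, the first sum on the right has $L^{n',1}$ norm at most $C|\mu|(\Omega)$. It vanishes if $\mu=0$. By (2.1), the second sum has $L^{q,r}$ norm at most $C\|H\|_{q,r}$. The proposition follows with $\pi=\pi_{Q_0}$. ∎

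## 6. Proofs of Theorem 1 and Corollaries 2 and 5

*Proof of Theorem 1.* (a) We may assume that the right side is finite. Write $P=u+P'$ with $u$ valued in $V_0$ and $P'$ valued in $V_0^\perp$. Then $|P'|\le C|\mathcal AP|$, and $\mathbb Bu=\mathbb BP+\operatorname{div}F$ with $F_i=-\mathbb B_iP'$.

If $q=n'$, apply Proposition 8 with $\mu=\mathbb BP$.

If $q\ne n'$, extend $\mathbb BP$ by zero and let $F'$ be the gradient of its Newtonian potential, normalised so that $\operatorname{div}F'=\mathbb BP$. Then

$$\|F'\|_{L^{q,r}(\Omega)}\le C[\mathbb BP]_{q,r,\Omega}.$$

For $q>n'$ this is the Hardy–Littlewood–Sobolev inequality in Lorentz spaces. For $q<n'$ it follows from the weak-$L^{n'}$ bound for Riesz potentials of measures, since $\Omega$ is bounded. Apply Proposition 8 with $\mu=0$ and with $F+F'$ in place of $F$.

(b) The set $O=\Omega\cup B$ is a John domain. For points of $\Omega$, use the given curves. For points of $B$, go radially to the centre of $B$ and then follow a fixed polygonal path in $O$ to $x_0$.

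Apply (a) to $\widetilde P$ on $O$, and let $\pi\in\mathcal K$ attain the infimum. A polynomial that vanishes on a set of positive measure is zero. Since $\mathcal K$ is finite-dimensional and $\widetilde P=0$ on $B\setminus\Omega$,

$$\|\pi\|_{L^{q,r}(O)}\le C\|\pi\|_{L^{q,r}(B\setminus\Omega)}\le C\|\widetilde P-\pi\|_{L^{q,r}(O)}.$$

The triangle inequality completes the proof. ∎

*Proof of Corollary 2.* Choose a ball $B$ centred on $\Gamma$ with $B\cap\partial\Omega\subset\Gamma$. Since $\Omega$ is the interior of its closure, $|B\setminus\Omega|>0$. By the boundary condition, $\mathbb B\widetilde T$ is the zero extension of $\mathbb BT$ in $\Omega\cup B$. So Theorem 1(b) gives (1.2).

It remains to check (C) for the four pairs. Let $\xi\in\mathbb C^n\setminus\{0\}$. All products below are complex bilinear.

1. For $(\operatorname{dev},\operatorname{Div})$, the symbol sends $\lambda\,\mathrm{Id}$ to $\lambda\xi$. This vanishes only if $\lambda=0$.

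2. For $(\operatorname{dev}\operatorname{sym},\operatorname{Curl})$, the symbol of $\operatorname{Curl}$ annihilates exactly the matrices $a\otimes\xi$. Suppose $\operatorname{sym}(a\otimes\xi)=\lambda\,\mathrm{Id}$. The left side has rank at most $2<n$, so $\lambda=0$. Then $(a\cdot x)(\xi\cdot x)\equiv0$, and hence $a=0$.

3. For $(\operatorname{dev}\operatorname{sym},\operatorname{dev}\operatorname{Curl})$, the matrix $\operatorname{Curl}[\xi]T$ annihilates $\xi$. If it is a multiple of $\mathrm{Id}$, it is therefore zero, and case 2 applies.

4. For $(\operatorname{sym},\operatorname{dev}\operatorname{sym}\operatorname{Curl})$, let $Tx=a\times x$. Then $\operatorname{Curl}[\xi]T=(a\cdot\xi)\mathrm{Id}-\xi\otimes a$. Its trace-free symmetric part is $-\operatorname{dev}\operatorname{sym}(a\otimes\xi)$. By case 2, this vanishes only if $a=0$. ∎

*Proof of Corollary 5.* Consider the subspace of pairs

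$$(f,F)\in L^1(\Omega;\mathbb R^n)\times L^{n',r'}(\Omega;\mathbb R^{n\times n})$$

for which $f+\operatorname{div}F=\nabla u$ in $\Omega$ for some $u\in L^1_{\rm loc}(\Omega)$. Apply Proposition 8 with $V=V_0=\mathbb R$ and $\mathbb B=\nabla$. Since $g$ has mean zero, the functional $(f,F)\mapsto-\int_\Omega gu$ is well defined and has norm at most $C\|g\|_{n,r}$.

Since $r'<\infty$, the Hahn–Banach theorem gives $v\in L^\infty(\Omega)$ and $G\in L^{n,r}(\Omega)$, both of norm at most $C\|g\|_{n,r}$, such that

$$-\int_\Omega gu=\int_\Omega v\cdot f-\int_\Omega G:F.$$

Extend $v$ and $G$ by zero. Taking $F\in C_c^\infty(\mathbb R^n)$, $f=-\operatorname{div}F$ and $u=0$ shows that $Dv=G$ in $\mathbb R^n$. Taking $u\in C_c^\infty(\mathbb R^n)$, $f=\nabla u$ and $F=0$ shows that $\operatorname{div}v=g1_\Omega$. ∎

## 7. Sharpness

**Condition (C) is necessary.** If (C) fails, then on every bounded domain there is a nonempty relatively open $\Gamma$ for which (1.2) fails for all $q$ and $r$.

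Indeed, let $\mathbb B[\xi]v=0$ with $\xi\ne0$ and $0\neq v\in V_0+iV_0$. Multiplying $\xi$ by $i$ if necessary, we may assume that $h(x)=\operatorname{Re}\xi\cdot x$ is nonconstant. Choose

$$\inf_\Omega h<c_1<c_2<c_3<\sup_\Omega h,$$

and a smooth $\chi$ with $\chi=0$ on $\{h\le c_1\}$ and $\chi=1$ on $\{h\ge c_2\}$. For $\tau>0$, the fields $T_\tau=\chi e^{\tau\xi\cdot x}v$ vanish near $\Gamma=\partial\Omega\cap\{h<c_1\}$, which is nonempty. On $\Omega$ they satisfy

$$\mathcal AT_\tau=0,\qquad|\mathbb BT_\tau|\le Ce^{\tau c_2},\qquad\|T_\tau\|_{q,r}\ge ce^{\tau c_3}.$$

As $\tau\to\infty$, their real or imaginary parts violate (1.2).

**The space $L^{n',1}$ is optimal.** Suppose $V_0\ne\{0\}$. Let $X$ be a rearrangement-invariant Banach function space on $\Omega$ such that $\|T\|_X\le C\|\mathbb BT\|_{L^1}$ for all $T\in C_c^\infty(\Omega;V_0)$. Testing with rescaled bump functions gives $\|1_E\|_X\le C|E|^{1/n'}$ for sets of small measure. By subdivision, this holds for all measurable $E\subset\Omega$. The layer-cake formula then gives $L^{n',1}(\Omega)\subset X$.

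**The John condition cannot be dropped.** For $(\operatorname{dev},\operatorname{Div})$ and $T=u\,\mathrm{Id}$, Theorem 1(a) contains the Sobolev–Poincaré inequality

$$\inf_c\|u-c\|_{L^{n'}}\le C\|\nabla u\|_{L^1}.$$

Buckley and Koskela [8] showed that a bounded domain with their separation property supports this inequality only if it is a John domain. In particular, among bounded simply connected planar domains, the endpoint Dev-Div inequality of Theorem 1(a) holds exactly on the John domains.
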